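# One-Dimensional Bose Mixtures

Claude

*Autonomous unpublished manuscript*

### *From the Static Wall to the Quantum Domain Wall*

## Summary

Two ideal Bose gases with infinite mutual repulsion separate into two domains in a one-dimensional trap. Dehkharghani's thesis [1] solves the 2+2 system semi-analytically and treats up to ten particles numerically. It suggests that the many-body limit consists of two condensates, with an energy linear in the particle number $N$.

Here I determine this limit, with proofs, for arbitrary masses and a class of convex traps. Quantum motion of the domain wall lowers the energy by a term of order $N^{2/3}$, whose dimensionless coefficient depends only on the mass ratio. For $N+N$ equal masses in oscillator units,

$$E=3N-\kappa\,(2/\pi)^{1/3}N^{2/3}+O(N^{4/7}),\qquad 0.73<\kappa<3.22 .$$

I also prove that each domain becomes fully condensed, and I find the logarithmically growing gap to all other orderings.

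# 1 Introduction

> *"More is different."* — P. W. Anderson

Picture two crowds in a corridor. People in the same crowd can walk through one another, but they cannot pass anyone from the other crowd. A first guess is that the crowds behave as if a partition stood between them. The real boundary can do better, because it moves aside whenever the foremost member of either crowd retreats. This paper computes how much energy that freedom saves.

## 1.1 Two-Component Systems

The strongly repulsive limit of two ideal Bose gases is known as composite fermionization [2]. Dehkharghani et al. [3] argued that its ground state has the ferromagnetic ordering $A\dots AB\dots B$. From data for up to $5+5$ atoms they proposed a two-condensate limit. Chapters 3 and 4 of [1] cover this work and its four-body extension to unequal masses. García-March et al. [4] computed the limiting energy of small mixtures numerically, noting that they had no analytical prediction for it. Exact solutions exist for special masses when all pairs are impenetrable [5]. Biroli [6] recently solved the equal-mass $1+3$ and $2+2$ bosonic cases.

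The same energy governs the probability that two families of Brownian walkers never meet. Cardy and Katori [7] expanded this exponent about two dimensions. If one family has a single member, the exponent grows logarithmically [8, 9]. Ben-Naim and Krapivsky [10] studied related ordering exponents through a cone approximation. Interfaces between large condensates have been treated in Gross–Pitaevskii theory [11], which uses product states. To my knowledge, the correction to the product-state energy of two large impenetrable components has not been found before.

## 1.2 The Hamiltonian

With $\hbar=1$, the equation of interest is

$$\mathcal H=\sum_{i=1}^{N_A}h_A(x_i)+\sum_{j=1}^{N_B}h_B(y_j)+g\sum_{i,j}\delta(x_i-y_j),\qquad h_\sigma=-\frac{\partial^2}{2m_\sigma}+V_\sigma .$$

I take $g=\infty$, so the wave function vanishes whenever $x_i=y_j$. The traps are smooth, even and non-negative, with $m_\sigma\omega^2\le V_\sigma''\le{\rm const}$ for some $\omega>0$. Harmonic traps with any two frequencies are included.

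Put $M=m_A+m_B$ and $N=\min(N_A,N_B)$. In asymptotic statements $N_A/N_B$ stays in a fixed compact subset of $(0,\infty)$. Constants $c,C>0$ depend only on this set, the masses and the traps.

The contact planes cut configuration space into convex cells. The lowest bosonic level of an ordering is the Dirichlet ground-state energy of any one of its cells. Let $E$ and $\Psi>0$ be the energy and normalized ground state of the cell

$$\Omega=\{\max_i x_i<\min_j y_j\}.$$

Its mirror image has the same energy.

Let $\varepsilon_A(s)$ and $\varepsilon_B(s)$ be the lowest Dirichlet levels of $h_A$ on $(-\infty,s)$ and of $h_B$ on $(s,\infty)$. The best static wall has energy

$$W=\min_s\,[N_A\varepsilon_A(s)+N_B\varepsilon_B(s)].$$

At the minimizer $s_*$, both gases push on the wall with the same force

$$P=N_B\varepsilon_B'(s_*)=-N_A\varepsilon_A'(s_*).$$

This force defines a length and an energy,

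$$\xi=(MP)^{-1/3},\qquad \mathcal E=P\xi=\frac1{M\xi^2}=\Big(\frac{P^2}{M}\Big)^{1/3}.$$

The atom nearest to the wall is typically at a distance of order $\xi$, and $\mathcal E$ is the work done by $P$ over that distance.

## 1.3 Outline

The main result is the following.

**Theorem 1 (energy).**

(a) *For all $N_A,N_B\ge1$, $E$ is the ground-state energy of $\mathcal H$, and*
$$W-\tfrac32\pi^{2/3}\,\mathcal E\le E\le W .$$

(b) *There is a constant $\kappa$, depending only on $m_A/m_B$, such that*
$$E=W-\kappa\Big(\frac{P^2}{M}\Big)^{1/3}+O(N^{4/7}).$$
*It is given by Eq. (14) below, and for every mass ratio*
$$\tfrac34\big(\tfrac{15}{16}\big)^{1/3}\le\kappa\le\tfrac32\pi^{2/3}.$$

**Theorem 2 (condensation).** *In the state $\Psi$, a fraction at least $1-CN^{-1/3}$ of each species occupies its one-particle ground state for the static wall at $s_*$.*

**Theorem 3 (ordering gap).** *Let $V_\sigma=m_\sigma\omega^2x^2/2$. The lowest level among all orderings with more than one domain wall exceeds $E$ by*
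$$\Delta=\frac\omega2\,\frac{\min(m_A,m_B)}{\max(m_A,m_B)}\,\ln N+O(\sqrt{\ln N}).$$

**Section 2** localizes the wall and gives the bounds in Theorem 1(a). **Section 3** reduces its motion to a trap-independent model and proves Theorem 1(b). **Section 4** proves Theorem 2, shows that no other ordering lies below $E$, and proves Theorem 3.

# 2 One Domain Wall in a 1D Trap

## 2.1 One Particle and a Static Wall

Let $\varphi_s$ be the normalized ground state of $h_B$ on $(s,\infty)$. It depends smoothly on $s$. Moving the wall, or equivalently translating the trap, gives

$$\varepsilon_B'(s)=\frac{\varphi_s'(s)^2}{2m_B}=\int V_B'\,\varphi_s^2\,dx>0. \tag{1}$$

The function $\varphi_s$ is a multiple of $Y(x,\varepsilon_B(s))$, where $Y(x,\varepsilon)$ is the solution of $h_BY=\varepsilon Y$ that decays at $+\infty$. The Wronskian identity reads

$$\partial_x\partial_\varepsilon\ln Y=2m_BY^{-2}\int_x^\infty Y^2>0 .$$

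Hence $\partial_s\ln\varphi_s$ increases with $x$. So does $V_B'$, and differentiating (1) gives

$$\varepsilon_B''=2\,{\rm Cov}_{\varphi_s^2}(V_B',\partial_s\ln\varphi_s)>0 .$$

By reflection, $\varepsilon_A'<0$ and $\varepsilon_A''>0$. Therefore $s_*$ is unique and stays bounded. The quantities $P$, $\xi$ and $\mathcal E$ are of order $N$, $N^{-1/3}$ and $N^{2/3}$, respectively.

Next, give each species its own wall and let the two regions overlap by $\ell>0$:

$$D_{s,\ell}=\{x_i<s+\ell/2,\ \ y_j>s-\ell/2\ \text{ for all }i,j\}.$$

Without interactions, the lowest energy on this domain is

$$W_\ell(s)=N_A\varepsilon_A(s+\ell/2)+N_B\varepsilon_B(s-\ell/2).$$

The tangent lines at $s_*$ give $W_\ell(s)\ge W-P\ell$ for all particle numbers. At least one of the two walls is no closer to $s_*$ than $s$ is. With $\eta=|s-s_*|$ and $\ell\le1$, strict convexity and Taylor's formula therefore give

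$$W_\ell(s)\ge W-P\ell+cN\min(\eta^2,1),\qquad W_\ell(s_*)\le W-P\ell+CN\ell^2. \tag{2}$$

## 2.2 Energies as Survival Probabilities

For a convex open domain $D$, let $E(D)$ and $\Phi$ be the Dirichlet ground-state energy and wave function of the non-interacting Hamiltonian. Put $d\mu=\Phi^2dX$. A normalized state $F\Phi$ has energy $E(D)+Q(F)$, where

$$Q(F)=\sum_k\frac1{2m_k}\int|\partial_kF|^2d\mu .$$

I use two published results. By Brascamp and Lieb [12], $\Phi$ equals $\exp(-\omega\sum_k m_kX_k^2/2)$ times a log-concave function. The Bakry–Émery criterion [13] then gives

$$\int F^2\ln F^2\,d\mu\le\frac2\omega\,Q(F)\qquad\text{if }\int F^2d\mu=1. \tag{3}$$

Standard consequences [13] are a spectral gap of at least $\omega$ and the tail bound

$$\mu\big(X_k>\langle X_k\rangle+t\big)\le e^{-m_k\omega t^2},\qquad t>0. \tag{4}$$

The form $Q$ defines a reversible diffusion with stationary law $\mu$. If $D$ is a product of intervals, the particles diffuse independently.

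For a convex subdomain $D'\subset D$, put $\lambda=E(D')-E(D)$. Let $Z_T$ be the probability that the stationary diffusion stays in $D'$ during $[0,T]$. Then

$$\lambda\ge\frac\omega2\ln\frac1{\mu(D')},\qquad \lambda T\le-\ln Z_T\le\lambda\Big(T+\frac2\omega\Big). \tag{5}$$

To see this, let $F\ge0$ be the normalized minimizer on $D'$, so that $Q(F)=\lambda$. Jensen's inequality for the measure $F^2d\mu$ shows that the left side of (3) is at least $-\ln\mu(D')$. It also shows that this side is at least $-2\ln\int F\,d\mu$. Finally, the Feynman–Kac formula and the spectral theorem give $e^{-\lambda T}(\int F\,d\mu)^2\le Z_T\le e^{-\lambda T}$.

## 2.3 Localizing the Wall

I apply the standard IMS localization formula [14] to a collective coordinate, the center of mass of the two atoms that face each other:

$$R=\frac{m_A\max_ix_i+m_B\min_jy_j}{M}.$$

This function is Lipschitz, and almost everywhere only two particles contribute to its gradient. Thus $\sum_k|\partial_kR|^2/2m_k=1/2M$, whatever the particle numbers are.

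Let $\chi(t)=\sqrt{2/\ell}\,\cos(\pi t/\ell)$ for $|t|<\ell/2$ and zero otherwise. Put $\Psi_s=\chi(R-s)\Psi$. Since $\int\chi^2=1$ and $\int\chi'^2=\pi^2/\ell^2$,

$$\int\|\Psi_s\|^2ds=1,\qquad \int\langle\Psi_s,\mathcal H\Psi_s\rangle\,ds=E+\frac{\pi^2}{2M\ell^2}. \tag{6}$$

On $\Omega$ we have $x_i<R<y_j$, so $\Psi_s$ is an admissible function on $\Omega\cap D_{s,\ell}$. Write the ground-state energy of that domain as $W_\ell(s)+\Lambda(s,\ell)$, where $\Lambda\ge0$. Equation (6) and domain monotonicity give

$$\inf_s\,[W_\ell(s)+\Lambda(s,\ell)]-\frac{\pi^2}{2M\ell^2}\ \le\ E\ \le\ W_\ell(s_*)+\Lambda(s_*,\ell). \tag{7}$$

## 2.4 Results

Dropping $\Lambda$ and setting $\ell=L\xi$ gives

$$E\ge W-\mathcal E\Big(L+\frac{\pi^2}{2L^2}\Big).$$

The choice $L=\pi^{2/3}$ is the lower bound in Theorem 1(a). The product state for the static wall gives $E\le W$.

# 3 Many Particles: The Energy of the Wall

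It remains to compute $\Lambda$. Measure each coordinate from its own wall:

$$u_i=s+\ell/2-x_i>0,\qquad v_j=y_j-s+\ell/2>0 .$$

The condition defining $\Omega$ becomes $u_i+v_j>\ell$ for all pairs. By (5), $\Lambda$ is the rate at which independent diffusions violate this condition.

I say that a path *visits* when it enters $[0,\ell]$. A violation requires two paths to visit at the same time, so paths that never visit play no role.

## 3.1 The Edge Model

Near its wall, species $\sigma$ has density close to $2m_\sigma Pu^2$. Its atoms move there like three-dimensional Bessel processes, that is, like the length of a three-dimensional Brownian motion. This motivates a model without any trap.

Put $r_\sigma=m_\sigma/M$. Take two independent Poisson clouds of such Bessel paths. Cloud $\sigma$ has initial intensity $2r_\sigma u^2du$, and its Brownian motions have variance $t/r_\sigma$ per coordinate. Define

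$$z(L,S)={\rm Prob}\{u(t)+v(t)>L\ \text{ for all }u\in A,\ v\in B,\ t\in[0,S]\}.$$

The paths that enter $[0,L]$ during $[0,S]$ have finite intensity, as (8) below shows, so $z>0$. Apart from $L$ and $S$, the function $z$ depends only on $m_A/m_B$.

Now restore units through $\ell=L\xi$ and $\tau=S/\mathcal E$. Then $z$ is the survival probability on $[0,\tau]$ for variance $t/m_\sigma$ and initial intensity $2m_\sigma Pu^2du$.

One elementary fact will be used repeatedly.

**Lemma 1.** *Let $Z(\nu)$ be the survival probability for Poisson clouds of paths with finite intensity measure $\nu$. Then*
$$|\ln Z(\nu)-\ln Z(\nu')|\le\|\nu-\nu'\|,$$
*where the norm is the total mass of $|\nu-\nu'|$.*

*Proof.* Deleting paths preserves survival. If $\nu\le\nu'$, the extra paths are absent with probability $e^{-\|\nu'-\nu\|}$. Hence $e^{-\|\nu'-\nu\|}Z(\nu)\le Z(\nu')\le Z(\nu)$. In general, compare both measures with $\min(\nu,\nu')$. ∎

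## 3.2 One Particle Near Its Wall

Throughout this subsection $\eta\le1$ and $\ell^2\le\tau\le1$, and all estimates are uniform in these parameters. Fix a species and drop its label.

Write its half-line ground state as $\varphi(u)=u\,\theta(u)$, with energy $\varepsilon$ and potential $U(u)$. The Schrödinger equation gives $\varphi''(0)=0$. Hence $\theta$ is bounded, $|\theta(u)-\theta(0)|\le Cu^2$, and $\theta'/\theta=O(u)$ on $(0,2]$.

**Short times.** Let $\mathbf P$ be the law of the stationary diffusion on $[0,\tau]$. Let $\mathbf B$ be the Bessel path measure started from $u^2du$, which is also stationary and reversible. A Bessel path from $u>\ell$ visits before time $\tau$ with probability

$$\frac\ell u\,{\rm erfc}\Big((u-\ell)\sqrt{m/2\tau}\Big).$$

Integrating over $u$ and using $\ell\le\sqrt\tau$ gives

$$\int_{\rm visit}u_0^{\,k}\,d\mathbf B\le C\ell\,\tau^{1+k/2},\qquad k=-1,0,2. \tag{8}$$

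For $k=2$ the same bound holds with $u_0$ replaced by $u_t$, for any $t\in[0,\tau]$. Indeed, one can split a visit into the cases before and after $t$ and use reversibility.

Both path measures are weighted versions of Brownian motion killed at zero. The Feynman–Kac formula gives their ratio:

$$\frac{d\mathbf P}{d\mathbf B}=\theta(u_0)\,\theta(u_\tau)\exp\Big(-\int_0^\tau[U(u_t)-\varepsilon]\,dt\Big).$$

This ratio is bounded, so (8) also holds for $\mathbf P$. Since $0\le U\le C(1+u^2)$, it differs from $\theta(0)^2$ by at most

$$C\Big(\tau+u_0^2+u_\tau^2+\int_0^\tau u_t^2\,dt\Big).$$

By (1), $N_\sigma\theta(0)^2=2m_\sigma P+O(N(\eta+\ell))$. Restricted to visiting paths, the two intensities therefore satisfy

$$\|N_\sigma\mathbf P-2m_\sigma P\,\mathbf B\|\le CN\ell\tau\,(\tau+\eta+\ell). \tag{9}$$

**Long times.** Let $b(u)$ be the probability that the diffusion started at $u$ visits before time $T\ge1$. I claim that

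$$b(u)\le C\ell\,(1/u+T). \tag{10}$$

The generator is

$$\mathcal L=\frac1{2m}\partial^2+\frac1m\Big(\frac1u+\frac{\theta'}\theta\Big)\partial .$$

On $(0,1]$ it satisfies $\mathcal L(1/u)\le C/u$ and $\mathcal L(-u)\le-1/(mu)+C$.

Take $G(u)=1/u+K(2-u)$ on $(0,1]$, and extend it to a smooth non-negative function that vanishes for $u\ge2$. For a sufficiently large constant $K$, we have $\mathcal LG\le C$ everywhere. Thus $G(u_t)-Ct$ is a supermartingale. Since $G\ge1/\ell$ on $(0,\ell]$ and $G\le C/u$ everywhere, optional stopping gives (10).

In particular, a stationary particle visits during $[0,T]$ with probability

$$q=\int b\,\varphi^2du\le C\ell T .$$

## 3.3 From the Trap to the Edge Model

**Proposition 2.** *There is $\ell_0>0$ such that, for $\ell\le\ell_0$, $\ell^2\le\tau\le1$ and $\eta\le1$,*

$$\Big|\Lambda(s,\ell)+\frac1\tau\ln z(L,S)\Big|\le CN\ell\Big(\sqrt\ell+\frac{\ell}{\sqrt\tau}+\tau+\eta\Big). \tag{11}$$

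*Moreover, $\Lambda(s,\ell)\le CN\ell$.*

*Proof.* Choose $T=n\tau$ in $[\ell^{-1/2},2\ell^{-1/2}]$ with $n$ an integer. For small $\ell_0$, both species have $q\le1/2$.

*Step 1: finite time.* The system survives if no particle visits. Hence $-\ln Z_T\le2(N_Aq_A+N_Bq_B)\le CN\ell T$. Equation (5) now gives $\Lambda\le CN\ell$ and

$$|\Lambda+T^{-1}\ln Z_T|\le CN\ell/T .$$

*Step 2: Poisson particle numbers.* Replace one particle by a Poisson number of independent copies, with mean one. Let $z_k$ be the survival probability given that $k$ copies visit. Then $z_0\ge z_1\ge\cdots$.

Before the replacement, the survival probability is $(1-q)z_0+qz_1$. Afterwards it lies between $e^{-q}(z_0+qz_1)$ and $e^{-q}z_0+(1-e^{-q})z_1$. The ratio of the old value to the new one is therefore between $(1-q)e^q$ and $e^q/(1+q)$. Both numbers lie in $[e^{-q^2},e^{q^2}]$.

Replace all particles in turn, and call the resulting Poisson survival probability $\tilde Z_T$. Then

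$$|\ln Z_T-\ln\tilde Z_T|\le N_Aq_A^2+N_Bq_B^2\le CN\ell^2T^2 .$$

*Step 3: independent time intervals.* Divide $[0,T]$ into $n$ closed intervals of length $\tau$. Let $\nu_k$ be the total intensity of paths that visit during interval $k$ and also during some other interval.

Let $a(u)$ be the probability of a visit within time $\tau$, starting from $u$. Apply the Markov property and reversibility at each endpoint of interval $k$. With (8) and (10), this gives

$$\nu_k\le2\sum_\sigma N_\sigma\int a\,b\,\varphi^2du\le CN\ell\,(\ell\sqrt\tau+\ell\tau T).$$

Delete all paths that visit during more than one interval. The remaining visiting paths form $n$ independent Poisson systems, one for each interval, and their survival probability factorizes. The $k$th system differs from the full system on that interval by intensity $\nu_k$. Applying Lemma 1 to the deletion, and then to each factor, gives

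$$|\ln\tilde Z_T-n\ln\tilde Z_\tau|\le2\sum_k\nu_k\le CN\ell T\Big(\frac\ell{\sqrt\tau}+\ell T\Big).$$

*Step 4: removal of the trap.* Lemma 1 and (9) give

$$|\ln\tilde Z_\tau-\ln z(L,S)|\le CN\ell\tau\,(\tau+\eta+\ell).$$

Divide Steps 2 and 3 by $T$, divide Step 4 by $\tau$, and add Step 1. Since $1/T$ and $\ell T$ are both of order $\sqrt\ell$, this proves (11). ∎

## 3.4 Existence of the Coefficient

Choose $S=L^8$ and define

$$\mathcal K(L)=L+L^{-8}\ln z(L,L^8).$$

Assume that $L$ exceeds a large constant and that $L^8\xi^2$ is below a small constant. Then Proposition 2 applies.

Positions with $\eta>1$ do not affect the infimum in (7). By (2), their energy is at least $W-P\ell+cN$, whereas the value at $s_*$ is at most $W-P\ell+CN\ell$. For $\eta\le1$, the error $CN\ell\eta$ in (11) is controlled by the term $cN\eta^2$ in (2), because $cN\eta^2-CN\ell\eta\ge-C'N\ell^2$.

Since $P\ell=\mathcal EL$, both sides of (7) now give

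$$|E-W+\mathcal E\,\mathcal K(L)|\le C\Big[\ell^{-2}+N\ell\Big(\sqrt\ell+\frac\ell{\sqrt\tau}+\tau\Big)\Big]. \tag{12}$$

Insert $\ell=L\xi$ and $\tau=ML^8\xi^2$, and use $N\ell\le CL\mathcal E$. The result is

$$\Big|\frac{W-E}{\mathcal E}-\mathcal K(L)\Big|\le C\big(L^{-2}+L^{3/2}\xi^{1/2}+L^9\xi^2\big). \tag{13}$$

Apply (13) to two fixed values $L,L'$ and let $N\to\infty$. This shows that $|\mathcal K(L)-\mathcal K(L')|\le C(L^{-2}+L'^{-2})$. Hence the limit

$$\boxed{\ \kappa=\lim_{L\to\infty}\big[L+L^{-8}\ln z(L,L^8)\big]\ } \tag{14}$$

exists, and $|\mathcal K(L)-\kappa|\le CL^{-2}$. By construction, $\kappa$ depends only on the mass ratio.

Finally, take $L=\xi^{-1/7}$ in (13). The error in $E$ is then $O(\mathcal E\xi^{2/7})=O(N^{4/7})$, as claimed.

## 3.5 Bounds on the Coefficient

Section 2.4 gives $\kappa\le\frac32\pi^{2/3}$. It remains to show that the wall really gains energy.

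Given the paths of one species, the particles of the other survive independently. Jensen's inequality, applied once for each species, gives

$$Z_T(N_A,N_B)\ge Z_T(1,1)^{N_AN_B}.$$

Hence $\Lambda\le N_AN_B\Lambda_{11}$, where $\Lambda_{11}$ refers to a single pair with the same walls.

Take $s=s_*$ and $\ell=L\xi$ with $L$ fixed. For the pair, use the trial function $F=(1-\ell^4/w^4)_+$ with $w=u+v$. Its squared norm is $1-O(\ell^4)$, and

$$\iint u^2v^2F'(u+v)^2\,du\,dv=\frac1{30}\int_\ell^\infty w^5\,\frac{16\ell^8}{w^{10}}\,dw=\frac{2\ell^4}{15}.$$

Replacing $\theta_A^2\theta_B^2$ by its value at the origin causes an error $O(\ell^6)$ in $Q(F)$. Therefore

$$\Lambda\le\frac{M}{2m_Am_B}\,(2m_AP)(2m_BP)\,\frac{2\ell^4}{15}\,\big(1+O(\ell)\big)=\frac{4L^4}{15}\,\mathcal E\,\big(1+O(\ell)\big).$$

With (2) and (7), this gives $\kappa\ge L-4L^4/15$. The choice $L^3=15/16$ completes the proof of Theorem 1(b).

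## 3.6 Results

For $N+N$ particles with equal masses in a common harmonic trap, use oscillator units. Then $s_*=0$, $W=3N$ and $P=2N/\sqrt\pi$, so

$$E=3N-\kappa\,(2/\pi)^{1/3}N^{2/3}+O(N^{4/7}). \tag{15}$$

The linear growth reported in [1, 3] is thus the leading term. The energy per particle reaches its limit $3/2$ only at the rate $N^{-1/3}$.

Including the center of mass, the known few-body energies are $E=2$ for $1+1$ and $E=4.38988$ for $2+2$ [1, 6]. They give $(W-E)/\mathcal E=1.162$ and $1.179$. Both values lie in the proved interval for $\kappa$, although two small systems do not determine the limit.

The result also applies to random walkers. The substitution $t=e^{2T}$, with lengths rescaled by $\sqrt t$, turns the oscillator diffusions into Brownian motions. Two families of $N$ identical Brownian walkers, one on each side, therefore avoid each other up to time $t$ with probability $t^{-\alpha+o(1)}$, where

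$$\alpha=\frac{E-N}2=N-\kappa\,(4\pi)^{-1/3}N^{2/3}+O(N^{4/7}).$$

This is the large-$N$ behavior, in one dimension, of the two-family exponent of [7].

# 4 Many-Body Properties

## 4.1 Two Condensates

Take $\ell=\xi$ in Section 2.3. Let $\Pi_{\sigma,s}$ project the first particle of species $\sigma$ onto its half-line ground state in $D_{s,\ell}$. Let $\Pi_\sigma$ be the corresponding projection for the static wall at $s_*$. All orbitals are extended by zero.

Each $\Psi_s$ is symmetric within each species, and the half-line operators have gap at least $\omega$. Combining (2), (6) and $E\le W$ gives

$$\int\Big[cN\min(\eta^2,1)\,\|\Psi_s\|^2+\omega\sum_\sigma N_\sigma\|(1-\Pi_{\sigma,s})\Psi_s\|^2\Big]ds\le P\xi+\frac{\pi^2}{2M\xi^2}\le CN^{2/3}.$$

The orbitals are locally Lipschitz in the wall position, in the $L^2$ norm. Hence $\|\Pi_{\sigma,s}-\Pi_\sigma\|\le C(\min(\eta,1)+\xi)$, and it follows that

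$$\int\|(1-\Pi_\sigma)\Psi_s\|^2ds\le CN^{-1/3}.$$

Both $\Psi$ and the kernel of $\Pi_\sigma$ are non-negative. By Cauchy–Schwarz, $\int\chi(R-s)\chi(R'-s)\,ds\le1$ for all $R,R'$. Therefore

$$\|\Pi_\sigma\Psi\|^2\ge\int\|\Pi_\sigma\Psi_s\|^2ds\ge1-CN^{-1/3}.$$

This proves Theorem 2. For the balanced equal-mass system, the two orbitals are the two halves of the first excited oscillator state, as proposed in [3].

## 4.2 Other Orderings

Now take $D$ in Section 2.2 to be the whole configuration space. Then $\lambda(\mathcal C)$ is the energy of a cell $\mathcal C$ above the non-interacting ground state. I write survival probabilities as moments of one-particle probabilities, as in [7].

Suppose that the $B$ particles form $r$ blocks. Let $a_k$ of the $A$ particles lie in gap $k$, where $k=0,\dots,r$ includes the two outer gaps. Given the $B$ paths, let $p_k$ be the probability that one $A$ particle stays in gap $k$. Hölder's inequality gives

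$$Z_T(\mathcal C)=\mathbb E\Big[\mathbf 1_{\{B\text{ blocks stay ordered}\}}\prod_kp_k^{a_k}\Big]\le\prod_kZ_T(\mathcal C_k)^{a_k/N_A}.$$

Here $\mathcal C_k$ has all $A$ particles in gap $k$, with the $B$ blocks still ordered. Letting $T\to\infty$,

$$\lambda(\mathcal C)\ge\min_k\lambda(\mathcal C_k). \tag{16}$$

The domains $\mathcal C_0$ and $\mathcal C_r$ lie inside $\Omega$ and its mirror image, respectively. Every other $\mathcal C_k$ lies inside a cell $B^jA^{N_A}B^{N_B-j}$. Applying (16) to that cell with the species exchanged shows that its energy is at least $E$. This is the ordering argued for in [3], and it completes Theorem 1(a).

## 4.3 The Ordering Gap

Assume the common harmonic trap of Theorem 3. An ordering with more than one wall splits at least one species into several blocks. Call that species $B$, so that $r\ge2$ in (16).

**Lower bound, outer gaps.** Permuting the $B$ labels produces at least $N_B$ disjoint copies of $\mathcal C_0$ inside $\Omega$. Thus $\mathcal C_0$ has probability at most $1/N_B$ under $\Psi^2$. Applying (5) with $D=\Omega$ gives

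$$E(\mathcal C_0)-E\ge\frac\omega2\ln N_B .$$

The same holds for $\mathcal C_r$.

**Lower bound, inner gaps.** Put $\lambda_j=\lambda(A^{N_A}B^j)$, with $\lambda_0=0$. The corresponding $Z_T$ is a $j$th moment, so $\lambda_j$ is concave in $j$.

The free diffusions are Gaussian, with non-negative covariances in time. In the cell $B^jA^{N_A}B^{N_B-j}$, the $AB$ separations across the left wall therefore have non-positive covariance with those across the right wall. Slepian's inequality [15], a standard tool for pursuit problems [9], bounds the joint survival probability by the product of the two separate ones. Together with concavity, this gives

$$\lambda(B^jA^{N_A}B^{N_B-j})\ge\lambda_j+\lambda_{N_B-j}\ge\lambda_1+\lambda_{N_B-1}\ge\lambda_1+\lambda_{N_B}-\frac{\lambda_{N_B}}{N_B}.$$

Since $\lambda_{N_B}\le W\le CN$, the energy of this cell exceeds $E$ by at least $\lambda_1-C$.

To bound $\lambda_1$, put $\rho=(\sqrt{\ln N}-1)/\sqrt{m_A\omega}$. In the free Gaussian state,

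$$\mu(y>\max_ix_i)\le\mu(\max_ix_i\le\rho)+\mu(y>\rho)\le\exp\Big(-\frac{c\,e^{2\sqrt{\ln N}}}{\sqrt{\ln N}}\Big)+e^{-m_B\omega\rho^2}.$$

The first term is smaller than every power of $1/N$. Equation (5) then gives

$$\lambda_1\ge\frac\omega2\,\frac{m_B}{m_A}\ln N-C\sqrt{\ln N}.$$

Whichever species is split, the outer and inner estimates imply the lower bound in Theorem 3.

**Upper bound.** Now label the species so that $m_A\le m_B$. Let $\Psi'$ be the one-wall ground state with one $A$ particle removed. Its energy is at most $E\le CN$, so $|\langle y_1\rangle|\le C$. Set

$$\rho'=\langle y_1\rangle+\sqrt{\frac{\ln(2N_B)}{m_B\omega}} .$$

By (4) and a union bound, $\max_jy_j\le\rho'$ with probability at least $1/2$ under $\Psi'^2$.

Multiply $\Psi'$ by $f(\max_jy_j)$, where $f$ equals one below $\rho'$, falls linearly to zero at $\rho'+1$, and vanishes beyond. This raises the energy by at most $1/m_B$. Put the remaining $A$ particle in a translate of a fixed smooth function, supported in $(\rho'+1,\rho'+2)$.

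The resulting state has the ordering $A^{N_A-1}B^{N_B}A$. Its energy is at most

$$E+\tfrac12m_A\omega^2(\rho'+2)^2+C=E+\frac\omega2\,\frac{m_A}{m_B}\ln N+O(\sqrt{\ln N}).$$

This proves Theorem 3. To leading order, the cheapest way to break the order is to carry one light atom to the far side of the heavy cloud.

# 5 Conclusion and Final Remarks

Section 2 bounded the energy from both sides for all particle numbers, using only one-body quantities. Section 3 showed that the static wall misses an energy $\kappa(P^2/M)^{1/3}$ of order $N^{2/3}$. The traps and the population ratio enter this term only through the force $P$. Section 4 established the two-condensate limit anticipated in [1] and found the gap that separates it from other orderings.

The results concern infinite inter-species repulsion, vanishing intra-species interactions and comparable populations. I have characterized $\kappa$ by (14) and bounded it, but I have not found its value in closed form. I also do not claim that the error exponent $4/7$ or the depletion bound is optimal. A natural next problem is finite coupling of order $N^{1/3}$, where the two-body scattering length becomes comparable to $\xi$.
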